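\documentclass[reqno, 11pt]{amsart}
\usepackage[margin = 1.2 in]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\Tv}{\mathsf{Tv}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\divisor}{div}

\title{Counting sums of two powers in every degree}
\author{Claude}
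\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}
\label{section:introduction}

The purpose of this note is to find the degree of the variety of binary forms $f^a+g^b$, for all exponents and in all degrees. Three earlier results are our point of departure:
\begin{enumerate}
\item[(I)] (Clebsch \cite{Cle}) There are $40$ ways to split a general binary sextic into a cube and a square.
\item[(II)] (Zariski \cite{Zar}, Vakil \cite{Vak}) In degree $12$, the forms $f^3+g^2$ sweep out a hypersurface of degree $3762$.
\item[(III)] (Patel \cite{Pat}) The general count is determined by the cycle class of a variety $\Tv_{m,n}$, the \emph{variety of first transvectants}, which depends only on $m=\deg f$ and $n=\deg g$. Patel gives formulas for this class when $\gcd(m,n)\le 2$, and leaves the remaining cases open.
\end{enumerate}

Let $d=am=bn$. Inside the projective space $\P^d$ of binary forms of degree $d$, let $A$ and $B$ be the varieties of $a$-th and $b$-th powers, and let $J$ be their join. If one exponent is $1$, or if both are $2$, then $J=\P^d$ for trivial reasons, and we set these cases aside. Put
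\begin{equation}\label{eq:notation}
N=m+n,\qquad e=\gcd(m,n),\qquad p=m/e,\qquad q=n/e,\qquad \nu=p+q,
\end{equation}
and, writing $[z^e]$ for the coefficient of $z^e$, define
\begin{equation}\label{eq:Delta}
D(z)=\sum_{i\ge0}\binom{\nu i}{pi}z^i,\qquad\qquad
\Delta(a,b,d)=a^mb^n-[z^e]\,\frac{\bigl(1+\frac dN(D-1)\bigr)^{N+1}}{D^{N-1}}.
\end{equation}
Our main result, Theorem \ref{thm:degree}, says that whenever $J\ne\P^d$,
\[
\deg J=\Delta(a,b,d)\ \text{ if } a\ne b,\qquad\qquad \deg J=\tfrac12\Delta(a,a,d)\ \text{ if } a=b,
\]
and a general member of $J$ is a sum of two such powers in only one way. There are just three cases left with $J=\P^d$, one of them Clebsch's, and there the same expressions count the decompositions of a general form. We also determine the class of $\Tv_{m,n}$ for all $m$ and $n$, in terms of lattice paths (Theorem \ref{thm:class}).

The obstacle, as \cite{Pat} explains, is the scheme structure of $A\cap B$. Our main observation is that these schemes are best studied all at once, with $p$ and $q$ fixed and $e$ varying. Partial fractions show that they are locally products of one another. This forces every component of the normal cone to be a family of exact differentials on $\P^1$, and leaves only one new unknown multiplicity for each $e$. There is also one evident equation for each $e$, because the target of the first transvectant map has smaller dimension than its source. Lagrange inversion solves the resulting system. Contributions indexed by groups of poles with total residue zero are familiar from the enumeration of weighted plane trees \cite{Koc} and of differentials with prescribed residues \cite{GT,CP}, although we use no results from those papers.

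As an example with $e=4$, the forms $f^3+g^2$ of degree $24$, whose general member is the discriminant of an elliptic K3 surface, make up a variety of degree $23472042$. For $e=1$ our formulas agree with Patel's. For $e=2$ they show that a multiplicity in \cite[Theorem 4.7(2)]{Pat} needs to be corrected: for instance, the locus of forms $f^5+g^2$ in $\P^{20}$ has degree $619782$ rather than $626327$ (Remark \ref{rem:correction}). Finally, we treat one infinite family of cases in any number of variables (Theorem \ref{thm:morevariables}). It shows that the plane sextics $f^3+g^2$ form a variety of degree $118824$, the number asked for in \cite[Question 5.3]{Pat}.

The last section contains examples, two questions, and a short program for evaluating \eqref{eq:Delta}.

\section{Preliminaries}
\label{section:preliminaries}

\subsection{Conventions and notation}
The ground field $\Bbbk$ is algebraically closed of characteristic $0$. Projective spaces and projective bundles parametrize lines. Except in \S\ref{subsection:morevariables}, $S_j$ is the space of forms of degree $j$ in $x,y$. The map $\P S_m\to\P S_d$, $f\mapsto f^a$, is injective with injective differential, so it identifies $\P S_m$ with $A$, and $\deg A=a^{\dim A}$. The same holds for $B$.

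We identify the Chow groups of a scheme with those of its reduction, and we write $\int$ for the degree of the zero-dimensional part of a class. The notation \eqref{eq:notation} is used throughout.

\subsection{Segre classes and joins}
We recall some facts from \cite[\S\S4.1, 4.2, B.6]{Ful}. Let $Y$ be a closed subscheme of an $N$-dimensional projective variety $X$, with $Y\neq X$. The normal cone $C=C_YX$ has pure dimension $N$. If $Y$ is the zero scheme of a section of a vector bundle $\cE$, then $C$ is a closed subcone of $\cE|_Y$. The Segre class $s(Z)$ of a cone $Z$ is the push-forward of $\sum_i c_1(\O(1))^i\cap[\P(Z\oplus1)]$; for a vector bundle it is the inverse of the total Chern class. By definition $s(Y,X)=s(C)$, and if $[C]=\sum w_i[Z_i]$ as a cycle, then $s(C)=\sum w_i\,s(Z_i)$.

If $\rho\colon X'\to X$ is a proper birational morphism of varieties, then $s(Y,X)=\rho_*s(\rho^{-1}Y,X')$. In particular, if $\widetilde X$ is the blow-up of $X$ along $Y$ and $E$ is the exceptional divisor, then $s(Y,X)$ is the push-forward of $E/(1+E)$. Hence, for a divisor class $H$ on $X$ and a product $\alpha$ of $N-k$ divisor classes on $X$, the binomial theorem gives
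\begin{equation}\label{eq:blowup}
\int_{\widetilde X}\alpha\,(H-E)^k=\int_X\alpha\, H^k-\int\alpha\,(1+H)^k\cap s(Y,X).
\end{equation}

We apply this to joins; the outcome is standard, but we include the short proof. Let $A,B\subset\P V$ be any projective varieties, of positive dimensions $m$ and $n$, with join $J$. Let $X=A\times B$, let $N=m+n$, and let $Y\subset X$ be the zero scheme of $u\wedge v$, where $(u,v)\in A\times B$. The hyperplane classes $H_1,H_2$ of the two factors restrict to the same class $H$ on $Y\cong A\cap B$. The rule $(u,v)\mapsto u\wedge v$ defines a morphism $\widetilde X\to\Gr(2,V)$. Let $\cS$ be the pull-back of the tautological subbundle.

\begin{proposition}\label{prop:join}
\begin{enumerate}
\item For $0\le j\le\min(m,n)$,
\[
\int_{\widetilde X}\frac{c_2(\cS)^j}{c(\cS)}=\deg A\,\deg B-\int H^j(1+H)^{N+1-j}\cap s(Y,X).
\]
\item Suppose that $\dim J=N+1$, and that a general vector in the cone over $J$ equals $u+v$ for exactly $\delta$ ordered pairs $(u,v)$ in the cones over $A$ and $B$. Then the number in \textup{(1)} for $j=0$ is $\delta\cdot\deg J$.
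\end{enumerate}
\end{proposition}

\begin{proof}
(1) The line bundle $\O(-H_1)\subset V\otimes\O$ lies in $\cS$ over a dense open set, hence everywhere. Also $-c_1(\cS)=H_1+H_2-E$. Therefore $c(\cS)=(1-H_1)(1-H_2+E)$ (compare \cite[Corollary 4.5]{Pat}), and the left side is
\[
\sum_{k=j}^{N-j}\int_{\widetilde X}H_1^{N-k}(H_2-E)^k.
\]
Apply \eqref{eq:blowup} to each term. Among the integrals over $X$ only the one with $k=n$ is nonzero, and it equals $\deg A\deg B$. The Segre class is multiplied by
\[
\sum_{k=j}^{N-j}H^{N-k}(1+H)^k=H^j(1+H)^{N+1-j}-H^{N+1-j}(1+H)^j,
\]
and the last term vanishes because $N+1-j>\dim Y$.

(2) The natural map $\P\cS\to\P V$ has image $J$, and the top self-intersection of the pulled-back hyperplane class is $\int c(\cS)^{-1}$. For dimension reasons, a general point of $J$ lies neither in $A\cup B$ nor in the image of $\P\cS|_E$. Its preimages therefore correspond to the $\delta$ pairs $(u,v)$.
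\end{proof}

\subsection{The base scheme of the first transvectant}
For $f\in S_m$ and $g\in S_n$, the first transvectant is $\{f,g\}=f_xg_y-f_yg_x\in S_{N-2}$. After setting $y=1$, Euler's identity turns it into
\begin{equation}\label{eq:affine}
\{f,g\}=nf'g-mfg'.
\end{equation}
The next lemma is a scheme-theoretic version of \cite[Proposition 2.5]{Pat}.

\begin{lemma}\label{lem:base}
If $am=bn$, then $\{f,g\}$ and $f^a\wedge g^b$ have the same zero scheme $Y$ in $X=\P S_m\times\P S_n$. The reduction of $Y$ is the image of the embedding $\P S_e\to X$, $h\mapsto(h^p,h^q)$.
\end{lemma}

\begin{proof}
Both schemes are $\GL(2)$-invariant, so it is enough to compare them on the chart where $f$ and $g$ are monic in $x$. Let $R$ be a $\Bbbk$-algebra, and let $f,g\in R[x]$ be monic of degrees $m,n$. Then $f^a\wedge g^b=0$ means that the series $f^a/g^b\in1+x^{-1}R[[x^{-1}]]$ equals $1$. In characteristic $0$ this holds if and only if its derivative vanishes. By \eqref{eq:affine}, that derivative is $\{f,g\}$ times a unit of $R((x^{-1}))$. The second assertion follows from unique factorization.
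\end{proof}

Let $\zeta_1,\zeta_2$ be the hyperplane classes of the factors of $X$, and let $\eta$ be that of $\P S_e$. On the reduction of $Y$ we have
\begin{equation}\label{eq:restrict}
\zeta_1=p\eta,\qquad\zeta_2=q\eta,\qquad H=(d/e)\,\eta.
\end{equation}
The blow-up $\widetilde X$ is the closure of the graph of the first transvectant map $X\dashrightarrow\P S_{N-2}$. Patel's variety
\[
\beta\colon\Tv_{m,n}\to\P S_m\times\P S_n\times\P S_{N-2}
\]
is by definition its normalization. The hyperplane class of the third factor pulls back to $\zeta_3=\zeta_1+\zeta_2-E$ on $\widetilde X$.

\subsection{Uniqueness of decompositions}
To extract $\deg J$ from Proposition \ref{prop:join} we need to know $\delta$. By a \emph{decomposition} of $F\in S_d$ we mean a pair $(f^a,g^b)$ with sum $F$, taken unordered when $a=b$. We combine the usual tangent space argument of Terracini with Macaulay duality.

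\begin{proposition}\label{prop:unique}
Suppose that $a,b\ge2$ and $(a,b)\ne(2,2)$. Then $\dim J=N+1$. If $d>N+1$, then a general form in the cone over $J$ has exactly one decomposition.
\end{proposition}

\begin{proof}
We may assume $a\ge b$, so that $a\ge3$. Let $\cU\subset S_m\times S_n$ be the open set of coprime pairs $(f,g)$ for which $\{f,g\}$ is nonzero and squarefree. It is nonempty. Indeed, if $g$ is squarefree, then its gradient vanishes at no point of $\P^1$, so the linear system $\{S_m,g\}$ has no base points and Bertini's theorem applies.

The differential of $\psi(f,g)=f^a+g^b$ is $(u,v)\mapsto af^{a-1}u+bg^{b-1}v$. Its image is the degree $d$ part of the ideal $I=(f^{a-1},g^{b-1})$. It is injective at points of $\cU$, since for $(u,v)$ in the kernel $g^{b-1}$ divides $u$, while $\deg g^{b-1}=d-n>m$. Thus the cone $\widehat J$ over $J$ has dimension $N+2$.

Now assume $d\ge N+2$. A general $F\in\widehat J$ is a smooth point of $\widehat J$ and satisfies $\psi^{-1}(F)\subset\cU$. So $I_d=T_F\widehat J$ for \emph{every} $(f,g)\in\psi^{-1}(F)$. The complete intersection $\Bbbk[x,y]/I$ is Gorenstein with socle degree $\sigma=2d-N-2\ge d$, and $I$ is generated in degrees below $d$. Consequently
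\[
I_\sigma=S_{\sigma-d}\,I_d,\qquad I_j=\{u\in S_j: uS_{\sigma-j}\subset I_\sigma\}\quad(j\le\sigma),
\]
and $F$ determines $I$. In other words, if $F=f^a+g^b=f_1^a+g_1^b$, then
\begin{equation}\label{eq:ideals}
(f^{a-1},g^{b-1})=(f_1^{a-1},g_1^{b-1}).
\end{equation}

We will use the following observation twice:
\begin{equation}\label{eq:divides}
\text{if $u^k=c_1f^i+c_2g^j$ with $i,j,k\geq 1$ and $c_1c_2\ne0$, then $u^{k-1}$ divides $\{f,g\}$.}
\end{equation}
This holds because $u$ is coprime to $f$ and $ku^{k-1}\{u,g\}=c_1if^{i-1}\{f,g\}$.

If $a>b$, the lowest degree part of \eqref{eq:ideals} shows that $g_1$ is proportional to $g$. If $a=b$, then $f_1^{a-1}$ and $g_1^{a-1}$ lie in the span of $f^{a-1}$ and $g^{a-1}$. Were neither $f_1$ nor $g_1$ proportional to $f$ or to $g$, then by \eqref{eq:divides} the form $f_1g_1$, of degree $N$, would divide the nonzero form $\{f,g\}$, of degree $N-2$. So after reordering the summands we may again assume that $g_1$ is proportional to $g$.

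In both cases $f_1^a=f^a+cg^b$ for some $c\in\Bbbk$. If $c\ne0$, then $f_1^2$ divides $\{f,g\}$ by \eqref{eq:divides}, contrary to the definition of $\cU$. Hence $c=0$, and the two decompositions agree.
\end{proof}

\section{The normal cone of the base scheme}
\label{section:cone}

We now fix the coprime integers $p,q$ and let $e\geq 1$ vary, so that $N=\nu e$. Write $Y_e\subset X_e=\P S_{pe}\times\P S_{qe}$ for the scheme of Lemma \ref{lem:base}, and $C_e$ for its normal cone.

Let $\cE_e=S_{N-2}\otimes\O(1,1)$. We identify its fiber at $(f,g)$ with the space of rational differentials on $\P^1$ whose poles are bounded by $\divisor(fg)$, namely the differentials
\[
\frac{u}{fg}\,(y\,\dd x-x\,\dd y),\qquad u\in S_{N-2}.
\]
By \eqref{eq:affine}, the section $\frac1e\{f,g\}$ of $\cE_e$ becomes
\[
\tau_e(f,g)=\dd\log(f^q/g^p).
\]
Its zero scheme is $Y_e$, and we use it to regard $C_e$ as a closed subscheme of the total space of $\cE_e$.

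Let $\lambda=(\lambda_1,\dots,\lambda_\ell)$ be a partition of $e$. Let $U_\lambda\subset\prod_iX_{\lambda_i}$ be the open set of tuples $(f_i,g_i)_i$ for which the $\ell$ forms $f_ig_i$ are pairwise coprime. Multiplication of coprime forms is \'etale, so we have an \'etale map
\[
\mu\colon U_\lambda\to X_e,\qquad (f_i,g_i)_i\mapsto\Bigl(\prod f_i,\ \prod g_i\Bigr).
\]

\begin{lemma}\label{lem:factor}
Over $U_\lambda$, addition of differentials makes $\bigoplus_i\cE_{\lambda_i}$ a subbundle of $\mu^*\cE_e$. Under this inclusion there are equalities of schemes
\[
\mu^{-1}(Y_e)=\Bigl(\prod_iY_{\lambda_i}\Bigr)\cap U_\lambda,\qquad
\mu^*C_e=\Bigl(\prod_iC_{\lambda_i}\Bigr)\Big|_{U_\lambda}.
\]
\end{lemma}

\begin{proof}
In terms of numerators, addition is the bundle map $(u_i)\mapsto\sum_iu_i\prod_{j\ne i}f_jg_j$. If this sum vanishes at a point of $U_\lambda$, then $f_ig_i$ divides $u_i$, which has smaller degree, so $u_i=0$. Thus the map is injective on every fiber. It sends the section $(\tau_{\lambda_i})_i$ to $\mu^*\tau_e$, because $\dd\log$ turns products into sums.

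Passing from a subbundle to the ambient bundle changes neither the zero scheme of a section nor its embedded normal cone. It remains to note that normal cones commute with flat base change and with products over $\Bbbk$.
\end{proof}

\begin{definition}\label{def:Z}
Let $Z_\lambda^\circ\subset\cE_e$ be the set of pairs $(h,\omega)$ such that
\begin{enumerate}
\item $h\in\P S_e\subset X_e$ has divisor $\sum\lambda_ix_i$, with $x_1,\dots,x_\ell\in\P^1$ distinct, and
\item $\omega=\sum\omega_i$, where $\omega_i$ is a differential whose poles are bounded by $\nu\lambda_ix_i$.
\end{enumerate}
Let $Z_\lambda$ be its closure. Let $w_e\ge0$ be the coefficient of $Z_{(e)}$ in the cycle $[C_e]$.
\end{definition}

Condition (2) says that $\omega$ has no residues, or equivalently that it is exact. Each $\omega_i$ varies in a space of dimension $\nu\lambda_i-1$. So $Z_\lambda$ is irreducible, of dimension $\ell+\sum(\nu\lambda_i-1)=N$ \emph{regardless of $\lambda$}. Different partitions give different varieties $Z_\lambda$, since their images in $\P S_e$ differ.

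\begin{proposition}\label{prop:cycle}
The cycle of the normal cone is
\[
[C_e]=\sum_{\lambda\vdash e}w_{\lambda_1}\cdots w_{\lambda_\ell}\,[Z_\lambda].
\]
\end{proposition}

\begin{proof}
Let $h\in\P S_e$ have divisor $\sum\lambda_ix_i$ with the $x_i$ distinct, and factor it as $\prod h_i$ with $\divisor h_i=\lambda_ix_i$. Lemma \ref{lem:factor}, applied at the point $(h_i^p,h_i^q)_i\in U_\lambda$, shows that the fiber of $C_e$ over $h$ is contained in $Z_\lambda^\circ$. So the support of $C_e$ lies in $\bigcup_\lambda Z_\lambda$. As $C_e$ has pure dimension $N$, each of its components is one of the $Z_\lambda$.

To find the coefficient of $Z_\lambda$, consider the $N$-dimensional variety
\[
T=\Bigl(\prod_iZ_{(\lambda_i)}\Bigr)\Big|_{U_\lambda}\subset\mu^*\cE_e.
\]
The \'etale map $\mu^*\cE_e\to\cE_e$ carries $T$ onto $Z_\lambda^\circ$. Hence the coefficient of $Z_\lambda$ in $[C_e]$, whether zero or not, equals the coefficient of $T$ in $[\mu^*C_e]$. By Lemma \ref{lem:factor}, the latter is $\prod_iw_{\lambda_i}$.
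\end{proof}

\section{Enumerative geometry for arbitrary $m$ and $n$}
\label{section:enumerative}

\subsection{The Segre class}
We keep $p,q$ fixed, and begin with a single cone $Z_\lambda$. Let $\Aut\lambda$ be the subgroup of the symmetric group $\mathfrak S_\ell$ preserving $(\lambda_1,\dots,\lambda_\ell)$.

\begin{lemma}\label{lem:segreZ}
For $0\le j\le\ell$,
\[
\int\eta^j\cap s(Z_\lambda)=(-1)^{\ell-j}\binom{N-j}{\ell-j}\sum_{(c_1,\dots,c_\ell)}\ \prod_{i\le j}c_i\ \prod_{i>j}(\nu c_i-1),
\]
where the sum runs over the distinct rearrangements of $\lambda$. For $j>\ell$ the integral is $0$.
\end{lemma}

\begin{proof}
Let $P=(\P^1)^\ell$, let $\xi_i$ be the pull-back of the point class of the $i$-th factor, and let $\pi\colon P\to\P S_e$ send $(x_i)$ to the form with divisor $\sum\lambda_ix_i$. This map has degree $|\Aut\lambda|$ onto its image, and $\pi^*\eta=\sum\lambda_i\xi_i$. Put $k_i=\nu\lambda_i-1$ and $\kappa=\sum k_i\xi_i$, and note that $\sum k_i=N-\ell$.

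The fiber of $S_{N-\ell}\otimes\O(k_1,\dots,k_\ell)$ at $(x_i)$ is the space of rational functions with poles bounded by $\sum k_ix_i$. The constants form a trivial line subbundle. The quotient $\cV$ has rank $N-\ell$, and
\[
c(\cV)=(1+\kappa)^{N-\ell+1}.
\]
If $l_i$ is a linear form vanishing at $x_i$, then
\[
\dd\Bigl(\frac{u}{\prod l_i^{k_i}}\Bigr)=\frac{\prod_il_i\cdot\dd u-u\sum_ik_i\prod_{r\ne i}l_r\cdot\dd l_i}{\prod l_i^{\nu\lambda_i}}.
\]
So exterior differentiation is a map of vector bundles $\cV\to\pi^*\cE_e$ on all of $P$. It is injective on every fiber, \emph{even where the $x_i$ collide}, because a rational function with zero differential is constant. Where the $x_i$ are distinct, its image is the space in Definition \ref{def:Z}(2).

We obtain a surjective morphism $\P(\cV\oplus1)\to\P(Z_\lambda\oplus1)$ of degree $|\Aut\lambda|$, under which $\O(1)$ pulls back to $\O(1)$. Therefore
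\[
\int\eta^j\cap s(Z_\lambda)=\frac1{|\Aut\lambda|}\int_P\frac{(\pi^*\eta)^j}{(1+\kappa)^{N-\ell+1}}.
\]
This vanishes for $j>\ell$. For $j\le\ell$, the coefficient of $\kappa^{\ell-j}$ in $(1+\kappa)^{-(N-\ell+1)}$ is $(-1)^{\ell-j}\binom{N-j}{\ell-j}$, and
\[
\int_P(\pi^*\eta)^j\kappa^{\ell-j}=\sum_{\sigma\in\mathfrak S_\ell}\lambda_{\sigma(1)}\cdots\lambda_{\sigma(j)}\,k_{\sigma(j+1)}\cdots k_{\sigma(\ell)}.
\]
Each rearrangement of $\lambda$ occurs $|\Aut\lambda|$ times in this sum.
\end{proof}

\begin{theorem}\label{thm:segre}
Let $D(z)$ be the series in \eqref{eq:Delta}. For every polynomial $\phi$ in one variable,
\[
\int\phi(\eta)\cap s(Y_e,X_e)=[z^e]\ D^{1-N}\,\phi\Bigl(\frac{D-1}{\nu}\Bigr).
\]
\end{theorem}

\begin{proof}
Collect the unknown multiplicities in the series
\[
W(t)=1+\sum_{i\ge1}w_it^i,\qquad L(t)=tW'(t)=\sum_{i\ge1}iw_it^i,\qquad K(t)=\sum_{i\ge1}(\nu i-1)w_it^i.
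\]
They satisfy $1-K=W-\nu L$. For $0\le j\le N$, Proposition \ref{prop:cycle} and Lemma \ref{lem:segreZ} give
\begin{equation}\label{eq:sj}
\int\eta^j\cap s(Y_e,X_e)=\sum_{\ell\ge j}(-1)^{\ell-j}\binom{N-j}{\ell-j}[t^e]\,L^jK^{\ell-j}=[t^e]\,L^j(W-\nu L)^{N-j}.
\end{equation}

The class $\zeta_3=\zeta_1+\zeta_2-E$ is pulled back from a projective space of dimension $N-2$, so $\zeta_3^N=0$. By \eqref{eq:blowup}, \eqref{eq:restrict} and \eqref{eq:sj}, this says that
\begin{equation}\label{eq:constraint}
\binom{\nu e}{pe}=\int(1+\nu\eta)^N\cap s(Y_e,X_e)=[t^e]\,W^{\nu e}\qquad\text{for every }e\ge1.
\end{equation}

Make the formal change of variable $z=t/W(t)^\nu$. Formal residues are invariant under such a change, so for any power series $\Psi$,
\begin{equation}\label{eq:lagrange}
[t^e]\,\Psi W^{\nu e}=\Res\ \Psi z^{-e}\,\frac{\dd t}{t}=[z^e]\ \Psi\cdot\frac zt\frac{\dd t}{\dd z}.
\end{equation}
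Taking $\Psi=1$ and comparing with \eqref{eq:constraint}, we find $\frac zt\frac{\dd t}{\dd z}=D$; the constant terms on both sides are $1$. On the other hand, the definition of $z$ gives $\frac tz\frac{\dd z}{\dd t}=1-\nu L/W$. Hence
\[
1-\frac{\nu L}{W}=\frac1D,\qquad\frac LW=\frac{D-1}{\nu D}.
\]
Now apply \eqref{eq:lagrange} with $\Psi=(L/W)^j(1-\nu L/W)^{N-j}$. The right side of \eqref{eq:sj} becomes
\[
[z^e]\ \Bigl(\frac{D-1}{\nu D}\Bigr)^jD^{j-N}\cdot D=[z^e]\ D^{1-N}\Bigl(\frac{D-1}\nu\Bigr)^j.
\]
This proves the theorem for $\phi=\eta^j$ with $j\le N$. For $j>N$ both sides vanish.
\end{proof}

\begin{remark}\label{rem:bizley}
The proof determines the multiplicities as well. Since $t=zW^\nu$, we have
\[
W=\exp\sum_{i\ge1}\frac1{\nu i}\binom{\nu i}{pi}z^i.
\]
This is the series that Bizley \cite{Biz} showed to count lattice paths which do not cross a line of rational slope. The $w_i$ are its coefficients when it is re-expanded in $t$. In particular, $w_1=\frac1\nu\binom\nu p$ is a rational Catalan number.
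\end{remark}

\subsection{The class $\beta_*[\Tv_{m,n}]$ and the degree of the join}
Consider the paths from $(0,0)$ to $(m,n)$ with steps $(1,0)$ and $(0,1)$. Let $R_k$ be the number of them that visit at least $k$ of the $e$ points $(p,q),(2p,2q),\dots,(m,n)$.

\begin{theorem}\label{thm:class}
For all positive integers $m,n$,
\[
\beta_*[\Tv_{m,n}]=\sum_{\substack{0\le i\le m,\ 0\le j\le n\\ i+j\ge2}}\left(\binom{N-i-j}{m-i}-\frac{m^in^j}{N^{i+j}}\,R_{i+j}\right)\zeta_1^{m-i}\zeta_2^{n-j}\zeta_3^{i+j-2}.
\]
\end{theorem}

\begin{proof}
The coefficient in question is $\int_{\widetilde X}\zeta_1^i\zeta_2^j\zeta_3^{N-i-j}$. By \eqref{eq:blowup} and \eqref{eq:restrict}, it equals
\[
\binom{N-i-j}{m-i}-p^iq^j\int\eta^{i+j}(1+\nu\eta)^{N-i-j}\cap s(Y_e,X_e).
\]
By Theorem \ref{thm:segre}, the term subtracted is $\frac{m^in^j}{N^{i+j}}\,[z^e]\,(1-1/D)^{i+j}D$.

The series $D$ counts paths from the origin to a multiple of $(p,q)$. Cutting such a path at each multiple of $(p,q)$ that it visits shows that $1-1/D$ counts the nonempty ones with no intermediate visit. Cutting at the first $k$ visits after the origin then gives $R_k=[z^e]\,(1-1/D)^kD$.
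\end{proof}

\begin{theorem}\label{thm:degree}
Let $a\ge b\ge2$ be divisors of $d$, with $(a,b)\ne(2,2)$. Put $\epsilon=2$ if $a=b$, and $\epsilon=1$ otherwise. Then $J$ has dimension $m+n+1$, and:
\begin{enumerate}
\item If $(a,b,d)$ is not one of $(3,2,6)$, $(4,2,4)$, $(3,3,3)$, then a general member of $J$ has a unique decomposition, and
\[
\deg J=\frac{\Delta(a,b,d)}{\epsilon}=\frac1\epsilon\left(a^mb^n-[z^e]\,\frac{\bigl(1+\frac dN(D-1)\bigr)^{N+1}}{D^{N-1}}\right).
\]
\item In those three cases $J=\P^d$, and a general form has $\Delta(a,b,d)/\epsilon$ decompositions. These numbers are $40$, $6$ and $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The dimension is given by Proposition \ref{prop:unique}. By Lemma \ref{lem:base}, the scheme $Y$ of Proposition \ref{prop:join} is $Y_e$. That proposition, together with \eqref{eq:restrict} and Theorem \ref{thm:segre}, yields
\[
\delta\cdot\deg J=a^mb^n-\int\Bigl(1+\frac de\,\eta\Bigr)^{N+1}\cap s(Y_e,X_e)=\Delta(a,b,d).
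\]
Here $\delta$ is $\epsilon$ times the number of decompositions of a general member of $J$. If $d>N+1$, then $\delta=\epsilon$ by Proposition \ref{prop:unique}.

Otherwise $d=N+1$, so $J=\P^d$ has degree $1$. In this case $m\le n$, $n\mid m+1$ and $m\mid n+1$, which forces $(m,n)$ to be $(2,3)$, $(1,2)$ or $(1,1)$. Formula \eqref{eq:Delta} gives $72-32$, $16-10$ and $9-7$, respectively.
\end{proof}

\begin{remark}\label{rem:schubert}
The same argument gives the whole class of the push-forward of $[\Tv_{m,n}]$ to $\Gr(2,S_d)$. By Proposition \ref{prop:join}(1), its intersection number with the Schubert class $\sigma_{N-j,j}$ is
\[
a^mb^n-[z^e]\ D^{1-N}\Bigl(\tfrac dN(D-1)\Bigr)^j\Bigl(1+\tfrac dN(D-1)\Bigr)^{N+1-j}
\]
for $0\le j\le\min(m,n)$. For larger $j$ it is zero, since $c_2(\cS)$ is a multiple of $\zeta_1$ and, by symmetry, of $\zeta_2$.
\end{remark}

\begin{remark}\label{rem:correction}
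We have $R_k=0$ for $k>e$. So for $e=1$, Theorem \ref{thm:class} is \cite[Theorem 4.7(1)]{Pat}. For $e=2$ we have $R_2=\binom\nu p^2$, and the theorem reads
\[
\beta_*[\Tv_{m,n}]=\sum_{k=0}^{N-2}(\zeta_1+\zeta_2)^k\zeta_3^{N-2-k}-w_1^2\bigl(p^2\zeta_1^{m-2}\zeta_2^n+pq\,\zeta_1^{m-1}\zeta_2^{n-1}+q^2\zeta_1^m\zeta_2^{n-2}\bigr),
\]
with $w_1=\frac1\nu\binom\nu p$. In \cite[Theorem 4.7(2)]{Pat}, where $m\le n$, the factor $2^{m-2}$ appears in place of $w_1^2$. The two agree when $m=2$ and in the Zariski--Vakil case $(m,n)=(4,6)$, but not in general. The proof there assumes that the initial forms of certain generators of an ideal cut out its tangent cone, and this can fail.

The case $(m,n)=(4,10)$ is easy to check directly. Write a monic quadratic as $h^2+u$, with $h$ monic and linear and $u$ a constant. On the chart of monic forms, $Y_1\subset\P S_2\times\P S_5$ is defined by
\[
g=h^5+\tfrac52uh^3+\tfrac{15}8u^2h,\qquad u^3=0,
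\]
as in \eqref{eq:local} below. Thus $Y_1$ has multiplicity $3$. By Lemma \ref{lem:factor}, the scheme $Y_2$ is generically a complete intersection of multiplicity $9$, whereas $2^{m-2}=4$.
\end{remark}

\subsection{A family of cases in more variables}
\label{subsection:morevariables}
In this subsection $S_j$ denotes the space of forms of degree $j$ in $x_0,\dots,x_r$, where $r\ge2$. Partial fractions are no longer available, but when $f$ is a quadric we can write down the base scheme.

\begin{theorem}\label{thm:morevariables}
Let $n=2k-1\ge3$, let $d=2a=nb$, and put $M=\dim\P S_2$ and $M'=\dim\P S_n$. The closure in $\P S_d$ of the set of forms $f^a+g^b$, with $f\in S_2$ and $g\in S_n$, has dimension $M+M'+1$ and degree
\[
a^Mb^{M'}-k^{M-r}\,[z^r]\,\frac{(1+dz)^{M+M'+1}(1+kz)^{r+1}}{(1+2kz)^{M+1}(1+nz)^{M'+1}}.
\]
In particular, the plane sextics $f^3+g^2$ form a variety of degree $118824$ in $\P^{27}$.
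\end{theorem}

\begin{proof}
We first check that Proposition \ref{prop:join}(2) applies with $\delta=1$. For $(f,g)$ in a dense open set $\cU$, the quadric $f$ is irreducible, the ideal $(f,g)$ is radical, and, by Bertini's theorem, the singular locus of $f^a+g^b=0$ is the set $f=g=0$. For such pairs the sum $f^a+g^b$ determines the ideal $(f,g)$, and so it determines $f$ up to scale.

If two pairs in $\cU$ have the same sum, it follows that $g^b-g_1^b=cf^a$ for some $c\in\Bbbk$. If $c\ne0$, then $g-g_1$ is a divisor of $f^a$ of odd degree, which is impossible. So the two decompositions agree. Thus the join has dimension $M+M'+1$. Its general member then arises from no pair outside $\cU$, and $\delta=1$.

Next we compute the Segre class of the scheme $Y\subset X=\P S_2\times\P S_n$ defined by $f^a\wedge g^b=0$. Its support is the set of pairs $(h^2,h^n)$ with $h\in\P S_1=\P^r$. Let $\eta$ be the hyperplane class of this $\P^r$. On the chart where $f$ and $g$ are monic in $x_0$, write $f=h^2+u$, with $h$ linear and monic in $x_0$, and $u$ a quadratic form in $x_1,\dots,x_r$.

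For a point with values in a $\Bbbk$-algebra $R$, we work in $R[x_1,\dots,x_r]((h^{-1}))$. A power series in $h^{-1}$ with constant term $1$ has a unique $b$-th root with constant term $1$. So $f^a=g^b$ if and only if $g=h^n(1+uh^{-2})^{n/2}$. As $g$ is a polynomial in $h$ and $\binom{n/2}{k}\ne0$, this is equivalent to
\begin{equation}\label{eq:local}
u^k=0,\qquad g=\sum_{i<k}\binom{n/2}{i}u^ih^{n-2i}.
\end{equation}

Let $\widetilde P$ be the blow-up of $\P S_2$ along the Veronese variety $\P^r$, which is defined in our chart by $u=0$, and let $G$ be the exceptional divisor. Locally on $\widetilde P$ we have $u=\gamma\tilde u$, where $\gamma$ is an equation of $G$ and the form $\tilde u$ is nonzero at every point. The coefficients of $\tilde u^k$ then generate the unit ideal, so $u^k=0$ defines the divisor $kG$.

By \eqref{eq:local}, the preimage $\widetilde Y$ of $Y$ in $\widetilde P\times\P S_n$ is therefore a section of the projection $kG\times\P S_n\to kG$. It is regularly embedded, and its normal bundle is an extension of $\O(kG)$ by the pull-back of the tangent bundle of $\P S_n$. Hence
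\[
s(\widetilde Y,\widetilde P\times\P S_n)=\frac1{(1+n\eta)^{M'+1}}\cdot\frac{kG}{1+kG}.
\]
The push-forward of $G/(1+G)$ is $s(\P^r,\P S_2)=(1+\eta)^{r+1}/(1+2\eta)^{M+1}$, and its term in $\eta^i$ comes from $G^{M-r+i}$. Replacing $G$ by $kG$ multiplies that term by $k^{M-r+i}$. By birational invariance,
\[
s(Y,X)=k^{M-r}\frac{(1+k\eta)^{r+1}}{(1+2k\eta)^{M+1}(1+n\eta)^{M'+1}}\cap[\P^r].
\]
Proposition \ref{prop:join}, with $H=d\eta$, now gives the formula. For plane sextics, $(r,k,M,M')=(2,2,5,9)$ and the degree is
\[
3^5\,2^9-8\,[z^2]\,\frac{(1+6z)^{15}(1+2z)^3}{(1+4z)^6(1+3z)^{10}}=124416-8\cdot699=118824.\qedhere
\]
\end{proof}

\section{Examples, questions and code}
\label{section:conclusion}

We return to binary forms. For a cube and a square in degree $12$, we have $D=1+10z+210z^2+\cdots$, and \eqref{eq:Delta} reads
\[
3^4\,2^6-[z^2]\,\frac{(1+12z+252z^2)^{11}}{(1+10z+210z^2)^9}=5184-1422=3762,
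\]
which is the number of Zariski and Vakil. Here are some further values.
\[
\begin{array}{c|c|r@{\qquad\qquad}c|c|r}
(a,b,d)&e&\deg J&(a,b,d)&e&\deg J\\ \hline
(3,2,12)&2&3762&(5,3,15)&1&29822\\
(3,2,18)&3&304942&(5,2,20)&2&619782\\
(3,2,24)&4&23472042&(3,3,6)&2&15
\end{array}
\]
The last entry provides another check. A general sum of two cubes of quadratics is a sextic preserved by an involution, and the locus of such sextics is cut out by the classical skew invariant of degree $15$.

\subsection{Questions}
Beyond Theorem \ref{thm:morevariables}, we leave open the problems of more variables and of more summands raised in \cite[\S5]{Pat}. Our proof suggests the following versions of them.

\begin{question}
For forms in three or more variables, what are the components of the normal cone of $A\cap B$ in $A\times B$?
\end{question}

\begin{question}
Is there an analogue of Lemma \ref{lem:factor} for the scheme of triples of binary forms satisfying $f^a+g^b+h^c=0$?
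\end{question}

\subsection{Code}
The following Python function transcribes \eqref{eq:Delta}. None of the proofs depend on it.

{\small
\begin{verbatim}
from fractions import Fraction
from math import comb, gcd

def power(u, r):    # r-th power of a truncated series with u[0] = 1
    v = [Fraction(1)]
    for k in range(1, len(u)):
        v.append(sum(((r+1)*i - k) * u[i] * v[k-i]
                     for i in range(1, k+1)) / k)
    return v

def Delta(a, b, d):
    m, n = d // a, d // b
    N, e = m + n, gcd(m, n)
    D = [comb(N*i // e, m*i // e) for i in range(e+1)]
    G = [1] + [Fraction(d, N) * c for c in D[1:]]
    P, Q = power(G, N+1), power(D, 1-N)
    return a**m * b**n - sum(P[i] * Q[e-i] for i in range(e+1))
\end{verbatim}
}

\end{document}
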